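# Maximal entanglement entropy of multipartite pure states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ parties share a pure state $|\Psi\rangle$ of $n$ particles of dimension $d$, and let each party measure in an orthonormal basis. The least possible entropy of the outcomes is Bravyi's entanglement entropy $S[\Psi]$. How large can it be? We show that its maximum is $n\ln d-(1-\gamma)+o(1)$ whenever $n\ge3$ and $d^n\to\infty$, where $\gamma$ is Euler's constant. For qubits this is $n-0.6099\ldots+o(1)$ bits. Random states reach this value, and the main point is that no state exceeds it asymptotically. We also find the maximum for every Rényi entropy of order $q>1$.

## I. Introduction and main results

The most entangled states of two particles are identified by the Schmidt decomposition. For many particles there is no such tool, and even the largest value of a given entanglement measure is usually unknown.

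We study this problem for the functional introduced by Bravyi [1]; see also [2–4]. Let $|\Psi\rangle\in(\mathbb C^d)^{\otimes n}$ be a unit vector, with $n,d\ge2$, and put $N=d^n$. Orthonormal bases $\mathcal B_1,\dots,\mathcal B_n$, one for each party, determine a distribution $p$ on $N$ outcomes. Define
$$
S[\Psi]=\min_{\mathcal B_1,\dots,\mathcal B_n}\Big(-\sum_jp_j\ln p_j\Big),\qquad S^*(n,d)=\max_\Psi S[\Psi].
$$
We call $\ln N-S^*(n,d)$ the *deficit*.

The generalized determinant states of [1] show that for fixed $d$ the deficit is $O(n/\ln n)$. Gross, Flammia and Eisert [5] proved that random qubit states have very small overlap with all product states, which reduces this to $O(\ln n)$. The concentration method of Hayden, Leung and Winter [6] gives more: the deficit is at most $1-\gamma+o(1)$, the value a random state has in one fixed basis.

Less is known in the other direction. The normal form of [7] gives $S^*\le\ln(N-nd(d-1)/2)$, see [3], which is exponentially close to $\ln N$. Measuring one particle in a random basis [8] shows that the deficit is at least $\ln d-\sum_{j=2}^d1/j$. For qubits these methods leave it asymptotically between $0.2786\ldots$ and $0.6099\ldots$ bits. They do not decide whether a specially designed state can beat a random one by a constant.

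We close this gap. Our main result is
$$
1-\gamma-\min\Big\{\frac{3\ln^2n}{\sqrt n},\frac1{2d}\Big\}\ \le\ \ln N-S^*(n,d)\ \le\ 1-\gamma+\frac{Cn^2(\ln d)^{3/2}}{d^{\,n/2-1}}, \tag{1}
$$
where $C$ is an absolute constant. Hence
$$
S^*(n,d)=n\ln d-(1-\gamma)+o(1)\qquad(n\ge3,\ d^n\to\infty). \tag{2}
$$
The condition $n\ge3$ is needed, since $S^*(2,d)=\ln d$.

The new part of (1) is the left inequality with error $3\ln^2n/\sqrt n$, proved in Sections II–IV. It bounds the entropy averaged over random local bases. It therefore also gives the asymptotic maximum of the Wehrl entropy of many-qubit pure states, a quantity studied in [9]. The right inequality is a standard application of [6] and is derived in Section V.

Two ideas are borrowed. One is Stein's method, which Meckes [10] applied to the values of Laplace eigenfunctions. The other is due to Barthe and Cordero-Erausquin [11]. They proved a correlation inequality for plurisubharmonic functions on Gaussian space by showing that a covariance is convex along a semigroup. On the manifold of product states the analogous correlation inequality is false. We show that convexity survives up to an error $O(1/n)$, and that this suffices.

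Section VI treats the functionals $S_q$ of [3], in which the Shannon entropy is replaced by $(1-q)^{-1}\ln\sum_jp_j^q$. For fixed $d$ and $n\to\infty$, their maxima are
$$
S_q^*(n,d)=n\ln d-\frac{\ln\Gamma(1+q)}{q-1}+o(1)\qquad(1<q<\infty), \tag{3}
$$
$$
S_\infty^*(n,d)=n\ln d-\ln n+O(\ln\ln n). \tag{4}
$$
Here $S_\infty$ is the logarithmic geometric measure of entanglement. Section VII returns to the two open questions of [1].

## II. Connection with Wehrl entropy

Let $M=(\mathbb{CP}^{d-1})^n$ be the set of product states $\phi=\phi_1\otimes\dots\otimes\phi_n$. Write $\mathbb E$ for the uniform average over $M$, and $\mathbb E_J$ for the average over only the factors with $i\in J$.

A *Husimi function* is a function $V(\phi)=N\langle\phi|\sigma|\phi\rangle$ with $\sigma\ge0$. Its mean is $\operatorname{tr}\sigma$. This class contains the positive constants and is closed under positive combinations and under $\mathbb E_J$. Freezing some factors gives a Husimi function of the remaining ones. We reserve the letter $X$ for a pure state:
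$$
X(\phi)=N|\langle\Psi|\phi\rangle|^2.
$$

For $U\ge0$ with $\mathbb EU=1$, put $D(U)=\mathbb E[U\ln U]\ge0$. By Jensen's inequality, a measure-preserving Markov operator increases neither $D$ nor any $L^q$ norm. We also use the Gibbs inequality
$$
\mathbb E[U\ln R]\le D(U)+\ln\mathbb ER\qquad(R>0). \tag{5}
$$

If the parties choose independent Haar-random bases, each of the $N$ product basis vectors is uniform on $M$. The mean outcome entropy is then $\ln N-D(X)$, the Wehrl entropy of $|\Psi\rangle$. Thus
$$
S[\Psi]\le\ln N-D(X). \tag{6}
$$

For a single particle of dimension $m$, the squared overlap with a random vector has the law $\mathrm{Beta}(1,m-1)$. Every pure state then has $D=c_m$, where [8]
$$
c_m=\ln m-\sum_{j=2}^m\frac1j,\qquad 1-\gamma-\frac1{2m}\le c_m\le1-\gamma. \tag{7}
$$
As a function of the factors in $J$, the ratio $X/\mathbb E_JX$ is the Husimi function of a normalized pure state. Taking $J=\{1\}$ gives $D(X)=D(\mathbb E_1X)+c_d\ge c_d$. This accounts for the term $1/(2d)$ in (1).

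## III. Husimi functions

Put $k=n(d-1)$. Given $\phi\in M$, complete each $\phi_i$ to an orthonormal basis by vectors $e_{i1},\dots,e_{i,d-1}$. Use the chart
$$
z\in\mathbb C^k\ \mapsto\ e^{-K(z)/2}\bigotimes_i\Big(\phi_i+\sum_az_{ia}e_{ia}\Big),\qquad K(z)=\sum_i\ln(1+|z_i|^2).
$$
For a smooth real function $u$, let $\operatorname{Hess}u$ be the Hermitian matrix $(\partial_\mu\bar\partial_\nu u)$ at $z=0$. Let $\Delta_iu$ be the trace of its $i$-th diagonal block, and set
$$
\Delta=\sum_i\Delta_i,\qquad L=\frac\Delta k,\qquad P_t=e^{tL},\qquad G(u,v)=\frac1k\operatorname{Re}\sum_\mu\partial_\mu u\,\overline{\partial_\mu v}.
$$
Up to normalization, $\Delta$ is the Laplacian of the product Fubini–Study metric. Integration by parts reads
$$
\mathbb E[u\,Lv]=-\mathbb E\,G(u,v). \tag{8}
$$
The corresponding identity also holds on each factor separately.

In the chart, a Husimi function has the form $V=e^{-K}\sum_j|F_j|^2$ with $F_j$ holomorphic. At the origin $K$ and its gradient vanish, and its Hessian is the unit matrix $\hat1$. Both $\sum|F_j|^2$ and its logarithm are plurisubharmonic. So for Husimi functions $V$ and $R>0$,
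$$
\operatorname{Hess}V+V\hat1\ge0,\qquad\operatorname{Hess}\ln R+\hat1\ge0,\qquad L\ln R\ge-1. \tag{9}
$$

Let $V_{ia}$ be the value of $V$ with $\phi_i$ replaced by $e_{ia}$. Differentiation gives $\Delta_iV=\sum_aV_{ia}-(d-1)V$. Completeness of the basis gives $V+\sum_aV_{ia}=d\,\mathbb E_iV$. Therefore
$$
\Delta_iV=d(\mathbb E_iV-V),\qquad V\le d\,\mathbb E_iV. \tag{10}
$$
In particular $\Delta_i^2=-d\Delta_i$ on the span of the Husimi functions, and
$$
e^{t\Delta_i/k}V=e^{-dt/k}V+(1-e^{-dt/k})\,\mathbb E_iV. \tag{11}
$$
Hence $P_tX$ is a strictly positive Husimi function for $t>0$.

Next define
$$
Y_i=\frac1{d-1}\sum_aX_{ia}=X+\frac{\Delta_iX}{d-1},\qquad Y=\frac1n\sum_iY_i=X+LX.
$$
The function $Y_i$ is the average of $X$ over replacements of $\phi_i$ by a unit vector orthogonal to it. Thus $X\mapsto Y_i$ is a measure-preserving Markov operator. For fixed $\phi_i$, $Y_i$ is a Husimi function of the other factors.

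Purity enters through one identity. Since $X=e^{-K}|F|^2$ with a single $F$, at the origin we have $\partial_{ia}X=\bar F\,\partial_{ia}F$ and $|\partial_{ia}F|^2=X_{ia}$. Hence
$$
\sum_a|\partial_{ia}X|^2=(d-1)XY_i,\qquad G(X,X)=XY. \tag{12}
$$

Finally, the Appendix shows that Husimi functions $V$ and $R>0$ satisfy
$$
\mathbb E[\ln R\;\Delta^2V]\ge-dk\,\mathbb EV. \tag{13}
$$
Since $d/k\le2/n$, the function $t\mapsto\mathbb E[\ln R\;P_tV]$ has second derivative at least $-2/n$ when $\mathbb EV=1$.

## IV. Upper bound

In this section we prove that every pure state satisfies
$$
D(X)\ge1-\gamma-\frac{3\ln^2n}{\sqrt n}. \tag{14}
$$
With (6), this completes the left inequality in (1).

Put $\ell=\ln n$. If $3\ell^2\ge\sqrt n$, then (14) follows from $D\ge0$. This covers $2\le n\le20$, so we may assume $\ell>3$ and $3\ell^2<\sqrt n$.

We compare $X$ with a smoothed copy. Fix $0<\tau\le\sqrt n$ and put
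$$
Z=P_\tau X,\qquad I=\mathbb E\,\frac{G(Z,Z)}Z=-\mathbb E[Z\,L\ln Z].
$$
By (9), $I\le1$. The proof has four steps. The first writes $D(X)-D(Z)-(1-\gamma)$ as a sum of two terms. The next two bound these terms, and the last averages over $\tau$.

**1)** For $s>0$, $x\ge0$ and $z>0$, let
$$
g_s(x,z)=\int_0^1\ln(\theta x+sz)\,d\theta.
$$
This function is smooth and satisfies
$$
xg_s=(x+sz)\ln(x+sz)-sz\ln(sz)-x,\qquad\partial_x(xg_s)=\ln(x+sz).
$$
Apply (8) to $g_s(X,Z)$ and $X$. By (12),
$$
\mathbb E[(X-Y)g_s]=\mathbb E[XY\,\partial_xg_s]+\mathbb E[G(X,Z)\,\partial_zg_s].
$$
Put $u_s=\ln(X+sZ)$. The last identity becomes $\mathbb E[Xg_s-Zu_s]=A_s+B_s$, where
$$
A_s=\mathbb E[(Y-Z)u_s],\qquad B_s=\int_0^1\mathbb E\,\frac{s\,G(X,Z)}{\theta X+sZ}\,d\theta.
$$
Integrating by parts in $s$, and using $\int_0^\infty e^{-s}s\ln s\,ds=1-\gamma$, we find
$$
\int_0^\infty e^{-s}\big[xg_s-z\ln(x+sz)\big]ds=x\ln x-z\ln z-x+\gamma z.
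$$
The functions $X$, $Z$ and $1/Z$ are bounded, so we may interchange this integral with $\mathbb E$. This gives
$$
D(X)-D(Z)-(1-\gamma)=\int_0^\infty e^{-s}(A_s+B_s)\,ds. \tag{15}
$$

**2)** We claim that
$$
A_s\ge-e^{-\tau}-\frac{(3+s)\tau}{\sqrt n}. \tag{16}
$$
Evolve each $Y_i$ on all factors except the $i$-th, and define
$$
U_t=\frac1n\sum_ie^{t(\Delta-\Delta_i)/k}Y_i,\qquad\alpha(t)=\mathbb E[u_sU_t],\qquad\beta(t)=\mathbb E[u_sP_tX].
$$
Then $A_s=\alpha(0)-\beta(\tau)$.

Put $\epsilon(t)=(e^{dt/k}-1)/d$. From $\Delta_i^2=-d\Delta_i$ we get
$$
e^{-t\Delta_i/k}Y_i=(1-\epsilon\Delta_i)\Big(1+\frac{\Delta_i}{d-1}\Big)X=X+\frac{1+\epsilon}{d-1}\Delta_iX.
$$
Thus $U_t=P_tX+(1+\epsilon)LP_tX$. Using also $Lu_s\ge-1$ from (9), we obtain
$$
\alpha=\beta+(1+\epsilon)\beta',\qquad\beta'\ge-1. \tag{17}
$$

Since $u_s\ge\ln X$, (17) gives $\alpha(0)\ge\beta(0)-1\ge D(X)-1$. On the other hand, $U_t$ comes from $X$ by a measure-preserving Markov operator, so (5) gives $\alpha(t)\le D(X)+\ln(1+s)$. Hence $\alpha(t)-\alpha(0)\le1+s$ for all $t\ge0$.

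Now freeze $\phi_i$ and apply (13) on the other $n-1$ factors to the $i$-th term of $U_t$. Averaging over $\phi_i$ and over $i$ gives $\alpha''\ge-2/n$. So $\alpha(t)+t^2/n$ is convex. Comparing it with its chord on $[0,\sqrt n]$ yields
$$
\alpha(t)\le\alpha(0)+\frac{(2+s)t}{\sqrt n}\qquad(0\le t\le\sqrt n).
$$
On this interval $dt/k\le1$, so $\epsilon\le2t/k\le t/\sqrt n$. By (17),
$$
\beta+\beta'\le\alpha+\epsilon\le\alpha(0)+\frac{(3+s)\tau}{\sqrt n}\qquad(0\le t\le\tau).
$$
Multiply by $e^t$ and integrate from $0$ to $\tau$:
$$
\beta(\tau)\le\alpha(0)+e^{-\tau}\big(\beta(0)-\alpha(0)\big)+\frac{(3+s)\tau}{\sqrt n}.
$$
Since $\beta(0)-\alpha(0)\le1$, this proves (16).

**3)** We claim that
$$
B_s\ge-5\sqrt{s/n}-s\ell I. \tag{18}
$$
Put $R=\theta X+sZ$ and $b_\theta=\mathbb E[sG(X,Z)/R]$, so that $B_s=\int_0^1b_\theta\,d\theta$. We bound $b_\theta$ in two ways.

First, (12) gives $G(X,Z)^2\le XY\,G(Z,Z)$, and $R\ge2\sqrt{\theta sXZ}$. By the Cauchy–Schwarz inequality and $\mathbb EY=1$,
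$$
|b_\theta|\le\tfrac12\sqrt{sI/\theta}\le\tfrac12\sqrt{s/\theta}. \tag{19}
$$

Second, let $h(t)=\mathbb E[\ln R\;P_tZ]$. We have $\theta G(X,Z)=G(R,Z)-sG(Z,Z)$ and $R\ge sZ$, so (8) gives
$$
b_\theta\ge-\frac s\theta\big(h'(0)+I\big).
$$
Now $h(0)\ge D(Z)+\ln s$, while (5) gives $h(t)\le D(Z)+\ln(\theta+s)$. By (13), $h''\ge-2/n$. Therefore
$$
t\,h'(0)-\frac{t^2}n\le h(t)-h(0)\le\frac\theta s.
$$
Choosing $t=\sqrt{n\theta/s}$ gives $h'(0)\le2\sqrt{\theta/(sn)}$. Hence
$$
b_\theta\ge-2\sqrt{\frac s{\theta n}}-\frac{sI}\theta. \tag{20}
$$
Integrating (19) over $[0,1/n]$ and (20) over $[1/n,1]$ proves (18).

**4)** Put $y(\tau)=D(P_\tau X)$. Then $y\ge0$, $y(0)=D(X)$, and $y'=-I$ for $\tau>0$. Substitute (16) and (18) into (15). For $0<\tau\le\ell^2/2$ we obtain
$$
D(X)\ge1-\gamma+y(\tau)+\ell y'(\tau)-e^{-\tau}-\frac{2\ell^2+5}{\sqrt n}.
$$
Integrate over this interval with the weight $e^{\tau/\ell}/\ell$, whose total mass is $\sqrt n-1$. The terms containing $y$ form the derivative of $e^{\tau/\ell}y$, so they contribute at least $-D(X)$. The weighted integral of $e^{-\tau}$ is at most $1/(\ell-1)$. Thus
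$$
\sqrt n\,D(X)\ge(\sqrt n-1)(1-\gamma)-2\ell^2-5-\frac1{\ell-1}\ge\sqrt n\,(1-\gamma)-3\ell^2.
$$
This is (14).

## V. Random states

We now prove the right inequality in (1). We also allow the parties to enlarge their spaces, as discussed in [1].

A choice of bases in extended spaces $\mathbb C^r$ is described by an isometry $W=W_1\otimes\dots\otimes W_n$ with $W_i:\mathbb C^d\to\mathbb C^r$. The outcome entropy is $H(W\Psi)$, where $H(\xi)=-\sum_j|\xi_j|^2\ln|\xi_j|^2$. The case $r=d$ defines $S[\Psi]$. Let $S_{\rm ext}[\Psi]\le S[\Psi]$ be the infimum over all $r$ and $W$.

It suffices to consider $r\le d^2$. Indeed, the rows of $W_i$ give a resolution $\sum_jw_j|v_j\rangle\langle v_j|=\hat1$ with unit vectors $v_j$, and every such resolution comes from an isometry. With the $v_j$ fixed, the admissible weights form a polytope defined by $d^2$ linear equations and $w_j\ge0$. The entropy is concave in these weights. Its minimum is therefore at a vertex, where at most $d^2$ weights are nonzero.

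Fix $W$ and let $|\Psi\rangle$ be Haar-random. The outcome probabilities are $w_j|\langle\phi^{(j)}|\Psi\rangle|^2$, with $\phi^{(j)}\in M$, $w_j\le1$ and $\sum_jw_j=N$. By (7), the mean entropy is at least $\ln N-c_N\ge\ln N-(1-\gamma)$.

On the unit sphere of $\mathbb C^{r^n}$ we have $\|\nabla H\|^2\le4\sum_jp_j(1+\ln p_j)^2=O(\ln^2N)$, as in [6]. Lévy's lemma states that a $\lambda$-Lipschitz function on the unit sphere of $\mathbb C^N$ deviates from its mean by more than $\delta$ with probability at most $2e^{-cN\delta^2/\lambda^2}$, for an absolute $c>0$. Here $\lambda=O(\ln N)$.

The isometries $W_i$ have an $N^{-2}$-net in operator norm with at most $(3N^2)^{2dr}$ points. Passing to the net moves $W\Psi$ by at most $nN^{-2}$. A union bound shows that, with probability at least $1-1/N$,
$$
\min_WH(W\Psi)\ge\ln N-(1-\gamma)-C\sqrt{ndr\ln^3N/N}. \tag{21}
$$
Taking $r=d$ completes the proof of (1). Taking $r=d^2$ shows that (2) also holds for the maximum of $S_{\rm ext}$ when $n\ge4$.

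## VI. Rényi entropies

We first prove (3). Fix $d$ and $1<q<\infty$; constants may now depend on both. Let $m_n=\min_\Psi\mathbb EX^q$. Averaging over random local bases gives
$$
S_q^*\le\ln N-\frac{\ln m_n}{q-1}.
$$
The first three steps show that $m_n\to\Gamma(1+q)$. The fourth shows that the resulting bound is attained asymptotically.

**1)** Averaging over Haar-random states gives
$$
m_n\le\Gamma(1+q)\frac{N^q\,\Gamma(N)}{\Gamma(N+q)}\le\Gamma(1+q). \tag{22}
$$
Let $X$ be a minimizer for $n$ particles. Conditioning as in Section II gives $m_n\ge m_{|J|}\,\mathbb E(\mathbb E_JX)^q$. Hence $m_n$ increases to a finite limit $m_\infty$, and $\|\mathbb E_JX\|_q^q\le m_\infty/m_{|J|}$.

Also $\|(\mathbb E_JX+1)/2\|_q\ge1$, since this function has mean one. Uniform convexity of $L^q$ now gives
$$
\|\mathbb E_JX-1\|_q\to0\quad\text{as }|J|\to\infty,\ \text{uniformly in }n\text{ and }J. \tag{23}
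$$

**2)** For $s>0$ put $u_s=q(X+s)^{q-1}$. Repeat step 1 of Section IV on the first factor alone, with $g_s(x)=((x+s)^q-s^q)/x$. By (12), this gives $\mathbb E[(X+s)^q-s^q]=\mathbb E[Y_1u_s]$. Subtract $\mathbb Eu_s$ and integrate by parts in $s$:
$$
m_n-\Gamma(1+q)=\int_0^\infty e^{-s}\,\mathbb E[(Y_1-1)u_s]\,ds. \tag{24}
$$

**3)** Let $V_t=e^{t(\Delta-\Delta_1)/k}Y_1$ and $\alpha(t)=\mathbb E[u_sV_t]$. By (22) and (10),
$$
\|V_t\|_q\le C,\qquad\|(\Delta-\Delta_1)V_t\|_q\le Cn,\qquad\|u_s\|_{q/(q-1)}\le C(1+s)^{q-1}.
$$
By (9), $\operatorname{Hess}u_s+(q-1)u_s\hat1\ge0$. Apply inequality (A2) of the Appendix on the factors $2,\dots,n$, average over $\phi_1$, and use Hölder's inequality. We obtain $|\alpha|\le C_s$ and $\alpha''\ge-C_s/n$, where $C_s=O((1+s)^{q-1})$. The chord argument on $[0,\sqrt n]$ gives
$$
\alpha(0)\ge\alpha(n^{1/4})-3C_sn^{-1/4}.
$$

By (11), $V_t$ is the average of $\mathbb E_JY_1$ over a random set $J\subset\{2,\dots,n\}$ that contains each element independently with probability $1-e^{-dt/k}$. For $t=n^{1/4}$, the size of $J$ tends to infinity in probability. The Markov operator $X\mapsto Y_1$ commutes with $\mathbb E_J$, so $\|\mathbb E_JY_1-1\|_q\le\|\mathbb E_JX-1\|_q$. Then (23) gives $\|V_t-1\|_q\to0$.

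It follows that $\mathbb E[(Y_1-1)u_s]\ge-o(1)\,C_s$, with $o(1)$ independent of $s$. By (24) and (22), $m_n\to\Gamma(1+q)$.

**4)** For a local unitary $W$, the $\ell^{2q}$ norm of $W\Psi$ is a $1$-Lipschitz function of $\Psi$. Its Haar mean is at most $(N^{1-q}\Gamma(1+q))^{1/2q}$. The net argument of Section V bounds its deviation by $O(n/\sqrt N)$ for all $W$ at once. This is of smaller order than the bound on the mean, and (3) follows.

It remains to prove (4). By definition $S_\infty[\Psi]=\ln N-\ln\max X$. We claim that every pure state satisfies
$$
\max_{\phi\in M}|\langle\Psi|\phi\rangle|^2\ge\frac{n(d-1)}{e\,d^n}. \tag{25}
$$
In the chart at any $\phi$ we have $X=e^{-K}|F|^2$ and $K\le|z|^2$. So $|F|^2\le e\max X$ on the unit ball of $\mathbb C^k$. Cauchy's estimate gives
$$
kY(\phi)=\sum_\mu|\partial_\mu F(0)|^2\le e\max X.
$$
Averaging over $\phi$ proves (25). In particular, no family of qubit states has all product overlaps $O(2^{-n/2})$, a possibility raised in Section 8.5 of [12].

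The opposite estimate is the usual net argument [5, 12]. Take a $1/(2n)$-net, with at most $(6n)^{2d}$ points, in each local unit sphere. By multilinearity, $\max X$ is at most four times its maximum on the product net. For a random state and a fixed $\phi$, the probability of $X>a$ is at most $e^{-a/2}$. So some state has $\max X=O(n\ln n)$, which proves (4).

## VII. Conclusion

The largest entanglement entropy of many particles is asymptotically that of a random state. Every pure state falls short of $n\ln d$ by at least $1-\gamma-o(1)$, and the parties can achieve this shortfall on average without knowing the state, by choosing their bases at random.

Reference [1] asks whether $S$ is unchanged when the local spaces are enlarged. By (14) and (21), for fixed $d$ the difference $S-S_{\rm ext}$ tends to zero for all but a vanishing fraction of states. We have not decided whether it vanishes for every state.

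Reference [1] also asks whether $S$ is monotone under local operations. Chernyavskiy [4] proved this for complete von Neumann measurements and asserted it for all local operations with classical communication. The general assertion is false, as the following example shows.

Apply the measurement with Kraus operators $(2\cdot\hat1\pm\sigma^x)/\sqrt{10}$ to the first qubit of the three-qubit GHZ state, for which $S=\ln2$. After either outcome the second qubit is maximally mixed, so $S\ge\ln2$. Equality would require bases in which the second party's outcome determines the other two. The first qubit would then have spectrum $(1,0)$ or $(\frac12,\frac12)$. Its spectrum is in fact $(\frac9{10},\frac1{10})$, so $S$ strictly increases for both outcomes.

The error term in (14) is small only for very large $n$, and we do not know the true rate of convergence. It would also be interesting to find explicit states that attain (2).

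## Appendix

Here we prove (13). Let $\omega$ be the Kähler form of $M$, and suppose $k\ge2$. If real $(1,1)$-forms $a,b$ have Hermitian matrices $A,B$ in a unitary frame, then
$$
k(k-1)\,a\wedge b\wedge\omega^{k-2}=(\operatorname{tr}A\,\operatorname{tr}B-\operatorname{tr}AB)\,\omega^k.
$$
For $a=i\partial\bar\partial u$ and $b=i\partial\bar\partial v$, the left side is an exact form. Stokes' theorem gives
$$
\mathbb E\operatorname{tr}(\operatorname{Hess}u\,\operatorname{Hess}v)=\mathbb E[\Delta u\,\Delta v]=\mathbb E[u\,\Delta^2v]. \tag{A1}
$$
For $k=1$ this identity is immediate.

Let $V$ be a Husimi function, and suppose $\operatorname{Hess}u+\chi\hat1\ge0$ for some function $\chi$. The product of two positive semidefinite matrices has nonnegative trace. So (9) gives
$$
\operatorname{tr}\big[(\operatorname{Hess}u+\chi\hat1)(\operatorname{Hess}V+V\hat1)\big]\ge0.
$$
Expanding, averaging and using (A1), we obtain
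$$
\mathbb E[u\,\Delta^2V]\ge-\mathbb E[u\,\Delta V]-\mathbb E[\chi(\Delta V+kV)]. \tag{A2}
$$

For $u=\ln R$ we may take $\chi=1$, by (9). The right side of (A2) is then
$$
-\sum_i\mathbb E[V(\Delta_iu+d-1)].
$$
Each factor $\Delta_iu+d-1$ is nonnegative, being the trace of a diagonal block of $\operatorname{Hess}u+\hat1$. Its average over $\phi_i$ is $d-1$. Using $V\le d\,\mathbb E_iV$ from (10), we get
$$
\mathbb E[V(\Delta_iu+d-1)]\le d\,\mathbb E[(\mathbb E_iV)(\Delta_iu+d-1)]=d(d-1)\,\mathbb EV.
$$
Summing over $i$ proves (13).

## References

[1] S. Bravyi, *Entanglement entropy of multipartite pure states*, Phys. Rev. A **67**, 012313 (2003).

[2] M. G. Parker and V. Rijmen, *The quantum entanglement of binary and bipolar sequences*, quant-ph/0107106.

[3] M. Enríquez, Z. Puchała, and K. Życzkowski, *Minimal Rényi–Ingarden–Urbanik entropy of multipartite quantum states*, arXiv:1506.04788.

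[4] A. Yu. Chernyavskiy, *Entanglement measure for multipartite pure states and its numerical calculation*, arXiv:0905.0201.

[5] D. Gross, S. T. Flammia, and J. Eisert, Phys. Rev. Lett. **102**, 190501 (2009).

[6] P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. **265**, 95 (2006).

[7] H. A. Carteret, A. Higuchi, and A. Sudbery, J. Math. Phys. **41**, 7932 (2000).

[8] R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).

[9] C. Xu, Y. Yu, and P. Zhang, New J. Phys. **26**, 123034 (2024).

[10] E. Meckes, Trans. Amer. Math. Soc. **361**, 5377 (2009).

[11] F. Barthe and D. Cordero-Erausquin, *A Gaussian correlation inequality for plurisubharmonic functions*, arXiv:2207.03847.

[12] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (American Mathematical Society, 2017).
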